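\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shuffledDP}{\mathrm{DP}_{\mathrm{shuffle}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\DLap}{DLap}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\Geo}{Geo}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\title{Pure-DP Counting in the Shuffle Model:\\ A Simpler Protocol and Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Ghazi, Kumar, and Manurangsi (ITC 2024) that $n$ bits can be summed in the $\eps$-$\shuffledDP$ model with error $O(1/\eps)$ and $O(\frac{\log n}{\eps})$ expected messages per user. The proof also covers their sharper version, whose error approaches that of the discrete Laplace mechanism. Each user sends a randomly shortened alternating list together with a share of the noise, and privacy follows by shifting the index of one sum. With a short additional argument the message bound holds in the worst case, which answers a question from their paper.
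\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06} limits how much one person's data can affect the output of a computation. A randomized algorithm $\mathcal{M}$ is \emph{$\eps$-DP}, or \emph{pure}-DP, if $\Pr[\mathcal{M}(X) \in T] \le e^{\eps}\Pr[\mathcal{M}(X') \in T]$ for all sets $T$ and all datasets $X, X'$ that differ in one user's input. \emph{Approximate}-DP allows an additive term $\delta$ on the right.

In the \emph{central} model a trusted party sees all the inputs, while in the \emph{local} model each user's report must be private by itself. The \emph{shuffle} model~\cite{BEM17,CSU19,EFM19} lies between the two. Each of $n$ users applies a randomizer $R$ to their input and obtains a multiset of messages. A shuffler $S$ puts all the messages in uniformly random order, and an analyzer $A$ computes the answer from the result.

\begin{definition}[\cite{CSU19,EFM19}]
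The protocol $(R,S,A)$ is \emph{$\eps$-$\shuffledDP$} if the algorithm $(x_1,\dots,x_n) \mapsto S(R(x_1),\dots,R(x_n))$ is $\eps$-DP.
\end{definition}

\subsection{Our Contributions}

In \emph{binary summation}, or \emph{counting}, user $i$ holds a bit $x_i$ and the analyzer estimates $\sum_i x_i$. The central model allows error $O(1/\eps)$, which is optimal and is attained by the discrete Laplace mechanism~\cite{GRS09}. The local model forces error $\Omega_\eps(\sqrt n)$~\cite{BNO08,CSS12}. For pure-$\shuffledDP$, Ghazi et al.~\cite{GGK20} obtained error $\widetilde O(1/\eps^{1.5})$ with $O(\frac{\log n}{\eps})$ messages per user, and Cheu and Yan~\cite{CY22} obtained error $O(1/\eps)$ with polynomially many messages. Ghazi, Kumar, and Manurangsi then achieved the better bound on both counts.

\begin{theorem}[\cite{GKM24}] \label{thm:main}
Let $0 < \eps \le O(1)$ and $n \ge 2$. Binary summation has a non-interactive $\eps$-$\shuffledDP$ protocol with root mean squared error $O(1/\eps)$ in which every user sends an expected $O(\frac{\log n}{\eps})$ one-bit messages.
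\end{theorem}

We give a simpler proof of this theorem and of its sharp form, Theorem~\ref{thm:sharp} below. The only earlier proof we know is that of~\cite{GKM24}. It uses a Poisson number of extra messages, an inequality relating three values of the Poisson mass function, and a separate calculation for each direction of the privacy guarantee. Our protocol has no Poisson component, and one three-line calculation gives both directions. The whole proof is in Sections~\ref{sec:protocol} and~\ref{sec:analysis}.

\paragraph{Bounded Communication.}
The first open question in~\cite{GKM24} is whether the bound on the expected number of messages can be replaced by a bound on the maximum. Section~\ref{sec:bounded} shows that it can. That section is not needed for Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\subsection{Technical Overview}

We start from the protocol of Ghazi et al.~\cite{GKMP20}, as does~\cite{GKM24}. Messages are $\pm1$ and the analyzer adds them up. Using negative binomial shares, as in~\cite{BBGN20}, the users jointly generate a geometric number of noise messages of each sign. Such noise can always take on one more message at a bounded cost in probability. It cannot always give one up, because there may be none. So it hides the fact that a user sent one message \emph{more}, but not that the user sent one message \emph{fewer}.

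In~\cite{GKM24}, a user pads their input with a fixed number of canceling pairs $(+1,-1)$, and with small probability omits both the input and the padding. One direction of privacy is then immediate. The other, which is the technical part, relies on a Poisson ``flood'' of further pairs.

We arrange instead that flipping the input \emph{in either direction} amounts to sending at most one message fewer. A user with input $x$ takes the list
\[
+1,\,-1,\,+1,\,-1,\,\dots,\,+1,\,-1
\]
and deletes its last $2G+x$ entries, where $G$ is geometric. What remains sums to $x$, except in the rare event that nothing remains. One further deletion flips the encoded bit: $2G$ becomes $2G+1$, and $2G+1$ becomes $2(G+1)$. Thus any outcome for input $x$ can be turned into an outcome for input $1-x$ with the same view, by handing the last message of the list to the noise and raising $G$ by at most one. Each of these two steps has a bounded cost. If the list is already empty, there is nothing to hand over.

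Several ingredients come from earlier work. The padding, the rare empty list, and the one-sided use of geometric noise are from~\cite{GKM24}. Rare input-independent behavior was already the route to pure-DP in~\cite{GGK20,CY22}, and Cheu and Yan~\cite{CY22} encode a value as the residue of a count whose quotient is truncated discrete Laplace. Geometric numbers of dummy messages appear in~\cite{MSE25}, in a model where the shuffler adds them. What we add is the geometrically shortened alternating list, which makes flooding unnecessary.

\section{Preliminaries}

Let $0<a<1$. We use three standard distributions.
\begin{itemize}
\item The \emph{geometric distribution} $\Geo(1-a)$ has mass $(1-a)a^k$ at each $k \in \Z_{\ge0}$. Its mean is $a/(1-a)$, its variance is $a/(1-a)^2$, and it is at least $k$ with probability $a^k$.
\item The \emph{negative binomial distribution} $\NB(r,1-a)$ has mass $\binom{k+r-1}{k}(1-a)^ra^k$ at each $k \in \Z_{\ge 0}$. Its generating function is $(\frac{1-a}{1-au})^r$, so $n$ independent samples from $\NB(1/n,1-a)$ sum to a sample from $\Geo(1-a)$.
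\item The \emph{discrete Laplace distribution} $\DLap(\eps)$ has mass proportional to $e^{-\eps|k|}$ at each $k \in \Z$. We write
\[
\sigma^2 := \Var(\DLap(\eps)) = \frac{2e^{-\eps}}{(1-e^{-\eps})^2} = \frac{1}{\cosh\eps-1} \le \frac{2}{\eps^2}.
\]
\end{itemize}
We also use the post-processing property: if $\Pr[Y=v] \le e^\eps\Pr[Y'=v]$ for all $v$, the same holds after one randomized map is applied to both $Y$ and $Y'$.

\section{Counting Protocol} \label{sec:protocol}

The sharp form of the result compares the mean squared error (MSE) with $\sigma^2$, the MSE of the $\eps$-DP discrete Laplace mechanism.

\begin{theorem}[\cite{GKM24}] \label{thm:sharp}
Let $0<\eps \le O(1)$ and $0<\rho\le 1/2$. Binary summation has a non-interactive $\eps$-$\shuffledDP$ protocol with MSE at most $(1+\rho)\Var(\DLap(\eps))$ in which every user sends an expected $O\big(\frac{\log(n/\rho)}{\eps\rho}\big)$ one-bit messages.
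\end{theorem}

Theorem~\ref{thm:main} is the case $\rho=1/2$.

\subsection{Algorithm}

The protocol is given in Algorithms~\ref{alg:rand} and~\ref{alg:ana}. It has three parameters, which we choose in Section~\ref{sec:together} and which satisfy the following throughout.

\begin{condition} \label{cond}
$s$ is a positive integer, $a,b \in (0,1)$, and $ab=e^{-\eps}$.
\end{condition}

\begin{algorithm}[H]
\caption{Counting Randomizer, on input $x_i\in\{0,1\}$} \label{alg:rand}
\begin{algorithmic}[1]
\State Independently draw $G_i \sim \Geo(1-b)$ and $z_i^{+},z_i^{-} \sim \NB(1/n,1-a)$
\State $L_i \gets$ the list $(+1,-1,\dots,+1,-1)$ of length $2s$
\State Delete the last $2G_i+x_i$ entries of $L_i$ (all of them, if there are fewer)
\State Send the entries of $L_i$, together with $z_i^+$ copies of $+1$ and $z_i^-$ copies of $-1$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{Counting Analyzer} \label{alg:ana}
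\begin{algorithmic}[1]
\State \Return the sum of all messages received
\end{algorithmic}
\end{algorithm}

\section{Analysis of the Protocol} \label{sec:analysis}

Let $N=(N^+,N^-)=(\sum_i z_i^+,\sum_i z_i^-)$ be the total noise. Its coordinates are independent $\Geo(1-a)$ variables, and it is independent of the lists.

\subsection{Privacy Analysis}

\begin{lemma} \label{lem:privacy}
The protocol is $\eps$-$\shuffledDP$.
\end{lemma}

\begin{proof}
Let $w(t)\in\Z^2$ record the numbers of $+1$'s and $-1$'s left in the list after $t$ deletions. The shuffler's output is a post-processing of the pair of message counts $\sum_i w(2G_i+x_i)+N$. Suppose two datasets differ at user $i$. Adding the other users' lists is also post-processing. It therefore suffices to show that $P_x(v) \le e^\eps P_{1-x}(v)$ for both $x\in\{0,1\}$ and all $v \in \Z^2$, where $P_x$ is the mass function of $w(2G_i+x)+N$.

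The mass function $f$ of $N$ equals $(1-a)^2a^{y_1+y_2}$ at $y\in\Z_{\ge0}^2$ and vanishes elsewhere. Hence $f(y)\le f(y+d)/a$ for all $y\in\Z^2$ and $d\in\{(0,0),(1,0),(0,1)\}$. A deletion removes at most one message, so we may take $d=w(t)-w(t+1)$. This gives
\begin{equation} \label{eq:step}
f(v-w(t)) \le \frac1a\, f(v-w(t+1)) \qquad \text{for all } t\ge0.
\end{equation}
Using~\eqref{eq:step}, the bound $b^k\le b^{k+x}/b$, and the identity $2k+x+1=2(k+x)+(1-x)$, we get
\begin{align}
P_x(v) &= \sum_{k\ge0}(1-b)\,b^k\, f\big(v-w(2k+x)\big) \notag\\
&\le \frac1{ab}\sum_{k\ge0}(1-b)\,b^{k+x}\, f\big(v-w(2(k+x)+(1-x))\big) \label{eq:shift}\\
&\le e^\eps P_{1-x}(v). \notag
\end{align}
The last step holds because the sum in~\eqref{eq:shift} consists of the terms of index at least $x$ in the sum for $P_{1-x}(v)$.
\end{proof}

\subsection{Utility Analysis}

\begin{lemma} \label{lem:utility}
The MSE is at most $\frac{2a}{(1-a)^2}+n^2b^s$.
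\end{lemma}

\begin{proof}
If $G_i<s$, the entries of $L_i$ sum to $x_i$. Otherwise $L_i$ is empty. So the error is $(N^+-N^-)-D$, where $D$ counts the users with $x_i=1$ and $G_i\ge s$. The variable $N^+-N^-$ is independent of $D$ and has mean zero and variance $2a/(1-a)^2$. Finally, $\E[D^2]\le n\,\E[D]\le n^2b^s$.
\end{proof}

\subsection{Communication Analysis}

\begin{lemma} \label{lem:comm}
Every user sends at most $2s+\frac{2}{1-a}$ messages in expectation.
\end{lemma}

\begin{proof}
The list has at most $2s$ entries, and $\E[z_i^\pm]\le\E[N^\pm]\le 1/(1-a)$.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:sharp}} \label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $p=1-e^{-\eps}$, so that $\sigma^2=2e^{-\eps}/p^2$, and set
\[
b=1-\frac{\rho p}{5},\qquad a=\frac{e^{-\eps}}{b},\qquad s=\left\lceil\frac{5}{\rho p}\ln\frac{e^\eps n^2}{\rho}\right\rceil .
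\]
Then $1-a=(1-\rho/5)\,p/b$. In particular $a<1$, so Condition~\ref{cond} holds and Lemma~\ref{lem:privacy} gives privacy. The two terms in Lemma~\ref{lem:utility} satisfy
\[
\frac{2a}{(1-a)^2}=\frac{b\,\sigma^2}{(1-\rho/5)^2}\le\frac{\sigma^2}{1-2\rho/5}\le\Big(1+\frac\rho2\Big)\sigma^2,
\qquad
n^2b^s\le n^2e^{-s\rho p/5}\le\rho e^{-\eps}\le\frac\rho2\,\sigma^2,
\]
where we used $\rho\le1/2$. Hence the MSE is at most $(1+\rho)\sigma^2$. Since $\eps\le O(1)$, we have $p=\Theta(\eps)$ and $1-a=\Omega(\eps)$, so the bound in Lemma~\ref{lem:comm} is $O\big(\frac{\log(n/\rho)}{\eps\rho}\big)$.
\end{proof}

\section{Extension: A Bounded Number of Messages} \label{sec:bounded}

\begin{theorem} \label{thm:bounded}
Theorem~\ref{thm:sharp} remains true when every user must send $O\big(\frac{\log(n/\rho)}{\eps\rho}\big)$ one-bit messages with probability one.
\end{theorem}

Only the noise shares in Algorithm~\ref{alg:rand} are unbounded. Truncating them was proposed in~\cite{GKM24}, where the obstacle noted is that the geometric ratio bound is lost. The next lemma shows that this bound survives with one extra term. We cover that term by a rare input-independent output, in the spirit of~\cite{GGK20,CY22}.

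\begin{lemma} \label{lem:trunc}
Let $M \ge 1$ be an integer. Let $F$ be the mass function of a sum of $n$ independent $\NB(1/n,1-a)$ variables, each conditioned to be at most $M$. Then for all $k\in\Z$,
\[
F(k)\le \frac1a\,F(k+1)+a^MF(k-M).
\]
\end{lemma}

\begin{proof}
The claim is trivial for $k<0$, so let $k \ge 0$. Put $h_j=\binom{j+1/n-1}{j}a^j$. Then $h_0=1$ and $(j+1)h_{j+1}=a(j+1/n)h_j$, which implies $h_{M+1}\le a^{M+1}/n$. By the same recurrence, $H(u)=\sum_{j=0}^Mh_ju^j$ satisfies
\[
(1-au)H'(u)=\frac an H(u)-(M+1)h_{M+1}u^M .
\]
Let $c_j$ and $d_j$ be the coefficients of $u^j$ in $H^n$ and $H^{n-1}$, respectively. Then $F(j)$ is proportional to $c_j$, and $d_j\le c_j$ because $h_0=1$. Multiplying the identity by $nH^{n-1}$ and comparing coefficients of $u^k$ gives
\[
(k+1)(ac_k-c_{k+1})=n(M+1)h_{M+1}\,d_{k-M}.
\]
The right side vanishes unless $k\ge M$, so it is at most $(k+1)a^{M+1}c_{k-M}$. Now divide by $a(k+1)$.
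\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $\eps<1/n$, then $\sigma^2\ge1/\eps^2>n^2$, so it is enough to send nothing and output $0$. Assume $\eps\ge1/n$, keep $a,b,s$ as in Section~\ref{sec:together}, and set
\[
M=\left\lceil\frac{C\ln(n/\rho)}{1-a}\right\rceil,\qquad \eta=\frac{4a^M}{e^\eps-1}.
\]
Here $C$ is a large constant, depending only on the upper bound on $\eps$. We have $a^M\le(\rho/n)^C$, $\eta\le4n(\rho/n)^C$, and $M+1=O(C(n/\rho)^2)$. Since $\rho/n\le1/2$ and $\sigma^2=\Omega(1)$, we can fix $C$ so that
\begin{equation} \label{eq:M}
\eta\le1,\qquad (1-a^M)^{-2}\le1+\rho,\qquad n^2\eta(M+1)^2\le\rho\sigma^2 .
\end{equation}

We make two changes to Algorithm~\ref{alg:rand}. First, each of $z_i^+,z_i^-$ is conditioned to be at most $M$. Second, with probability $\eta$ the user sends a \emph{decoy}: they build $L_i$ from a uniformly random bit in place of $x_i$, and append to it $M$ copies of one uniformly random sign. The noise shares are sent in either case. No user sends more than $2s+3M=O\big(\frac{\log(n/\rho)}{\eps\rho}\big)$ messages.

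\paragraph{Privacy.}
Define $f$ and $P_x$ as in Lemma~\ref{lem:privacy}, now with the truncated noise, so that $f(y)=F(y_1)F(y_2)$. Let $m_1=(M,0)$ and $m_2=(0,M)$. A decoy list plus the total noise has mass function
\[
Q(v)=\frac14\sum_{x\in\{0,1\}}\sum_{j=1}^2P_x(v-m_j).
\]
By Lemma~\ref{lem:trunc}, inequality~\eqref{eq:step} holds once $a^M\sum_jf(v-w(t)-m_j)$ is added to its right side. The calculation~\eqref{eq:shift} then gives
\[
P_x(v)\le e^\eps P_{1-x}(v)+a^M\sum_{j=1}^2P_x(v-m_j)\le e^\eps P_{1-x}(v)+4a^MQ(v).
\]
Since $4a^M+\eta=e^\eps\eta$, it follows that
\[
(1-\eta)P_x(v)+\eta Q(v)\le e^\eps\big((1-\eta)P_{1-x}(v)+\eta Q(v)\big).
\]
This compares the user's list plus the total noise under the two inputs. Post-processing completes the argument as before.

\paragraph{Utility.}
The error due to the noise is symmetric about zero and independent of the lists. It is distributed as the original $N^+-N^-$ conditioned on all $2n$ shares being at most $M$. That event contains $\{N^+\le M,\ N^-\le M\}$, so its probability is at least $(1-a^M)^2$. The noise therefore contributes at most $(1-a^M)^{-2}\cdot 2a/(1-a)^2$ to the MSE.

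The sum of user $i$'s list differs from $x_i$ by at most $M+1$ for a decoy, and by at most $\mathbf{1}[G_i\ge s]$ otherwise. By Cauchy--Schwarz, the lists contribute at most $n^2(b^s+\eta(M+1)^2)$. By~\eqref{eq:M} and the estimates in Section~\ref{sec:together}, the MSE is at most $(1+\rho)^2\sigma^2+\rho\sigma^2\le(1+4\rho)\sigma^2$. Running the construction with $\rho/4$ in place of $\rho$ proves the theorem.
\end{proof}

\section{Conclusions and Open Questions}

Encoding a bit as the parity of a randomly shortened list reduces the privacy of near-optimal counting to the ratio bound for the geometric distribution. The same encoding gives a protocol with bounded communication. Two questions remain.
\begin{itemize}
\item \textbf{Dependence on $n$.} For constant $\eps$, the worst-case communication is $O(\log n)$ bits per user, while the known lower bound is $\Omega(\sqrt{\log n})$~\cite{GGK20}. Which is tight? The question in~\cite{GKM24} about lower bounds on the expected communication is also left open here.
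\item \textbf{Dependence on $\rho$.} The factor $1/\rho$ arises because $G_i$ receives only about a $\rho$ fraction of the privacy budget. Can it be removed?
\end{itemize}

\end{document}
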